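\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\est}{\tilde f_n}

\begin{document}

\title{Stability of non-parametric likelihoods for Gaussian mixtures\\ through the rounding of a power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghosh, Guntuboyina, Mukherjee and Tran showed that an approximate nonparametric maximum likelihood estimator (NPMLE) of a Gaussian location mixture is close to the true density, both in Hellinger distance and in Kullback--Leibler (KL) divergence. We give a short proof of their theorem, at full strength, which quotes nothing beyond the inequalities of Markov and Jensen.

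The main step is to round the coefficients of a power series. This brackets all Gaussian mixtures on the whole of $\R^d$, with no moment matching, no discretization of mixing measures and no truncation of the data.

The same step gives their bracketing entropy bound for logarithms of mixture densities in a few lines. A supplementary argument removes a logarithmic factor from their KL bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi(x)=(2\pi)^{-d/2}e^{-\|x\|^2/2}$. A Gaussian mixture model (GMM) on $\R^d$ is specified by a probability measure $\mu$ on $\R^d$, its \emph{mixing measure}, and has density
\[
f(x)=\int\varphi(x-\theta)\,\mu(\de\theta).
\]
We write $\M$ for the set of these densities, with no restriction on $\mu$, and $\mu_f$ for the mixing measure of $f$. Every $f\in\M$ satisfies $0<f\le1$.

Suppose that $X_1,\dots,X_n$ are independent with density $f_*\in\M$, and set
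\[
L_n(f)=\frac1n\sum_{i=1}^n\log f(X_i),\qquad \hat L_n=\sup_{f\in\M}L_n(f).
\]
An \emph{NPMLE} is a density that attains this supremum. Numerical methods return an \emph{approximate NPMLE}, that is, some $\est\in\M$ with
\begin{equation}\label{eq:approx}
L_n(\est)\ge\hat L_n-\varepsilon_n .
\end{equation}
Its error is measured by
\[
\He^2(f_*,f)=\int\big(\sqrt{f_*}-\sqrt f\big)^2=2-2\int\sqrt{f_*f},
\qquad
\KL(f_*\|f)=\int f_*\log\frac{f_*}{f}.
\]

Hellinger rates for the NPMLE were obtained in \cite{GvdV,Zhang} for $d=1$ and in \cite{SG} for all $d$. These works bound the entropy of a class of mixtures by matching moments with discrete mixing measures. Building on them, Ghosh, Guntuboyina, Mukherjee and Tran \cite{GGMT} treated an arbitrary tolerance $\varepsilon_n$ and added a bound in KL divergence. Their stability theorem is the subject of this note.

Other recent work has sharpened the logarithmic factors in the Hellinger rate. Mixing measures constrained to a compact set are studied in \cite{CW,Jiang}. For the exact unconstrained NPMLE and sub-Gaussian mixing measures, the minimax risk $(\log n)^d/n$ is established in \cite{HM} for $d=1$ and in \cite{WL} for all $d$. These results require local bracketing estimates, which in \cite{WL} rest on complex geometry and Gaussian small-ball bounds. We do not recover these sharper Hellinger rates. Our aim is an elementary proof of the theorem of \cite{GGMT}.

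\section{Key ideas and main results}

\subsection{Rounding a power series: a brief overview}

The argument is organized around one weight and one constant:
\[
w(x)=e^{\|x\|^2/8},\qquad K=\int w\sqrt{f_*}.
\]
If $\mu_{f_*}$ is supported in $\{\|\theta\|\le R\}$, then $\|x-\theta\|^2\ge\frac34\|x\|^2-3\|\theta\|^2$ and $f_*\le1$ give
\begin{equation}\label{eq:K}
f_*(x)\le e^{3R^2/2-3\|x\|^2/8},\qquad
1\le\int wf_*\le K\le(16\pi)^{d/2}e^{3R^2/4}.
\end{equation}

Expanding $e^{\langle x,\theta\rangle}$ writes every $f\in\M$ as a series $\sum_\alpha a_\alpha u_\alpha$. The coefficients $a_\alpha$ lie in $[-1,1]$, wherever the mixing measure puts its mass. The functions $u_\alpha$ do not depend on $f$, and $u_\alpha/w^2$ decays geometrically in the degree $|\alpha|$, uniformly on $\R^d$. Hence $O((\log n)^d)$ coefficients, each kept to $O(\log n)$ digits, determine $\sqrt f$ up to $w/n$ \emph{everywhere}. Since $K<\infty$, this error is harmless, and a union bound gives the Hellinger estimate. A mixture that is close to $f_*$ is moreover bounded below by a multiple of $w^{-10}$, and this turns the Hellinger estimate into a KL estimate.

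\subsection{Main results}

\subsubsection{Stability phenomena}

\begin{theorem}[{\cite[Theorem 2.1]{GGMT}}]\label{thm:main}
Suppose that $\mu_{f_*}$ is supported in a compact set $\Theta\subset\R^d$. There are constants $C_1,C_3>0$, depending only on $\Theta$ and $d$, with the following property. For every $n$, with probability at least $1-\exp(-(\log n)^{d+1})$, both statements below hold for all $\varepsilon_n\ge0$ and all $\est\in\M$ satisfying \eqref{eq:approx}.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
\He^2(f_*,\est)\le\gamma_n:=\varepsilon_n+C_1\frac{(\log n)^{d+1}}{n}.
\]
\item If $\gamma_n\le\frac12(1-e^{-1})^2$, then, with the convention $0^{-1}=\infty$,
\[
\KL(f_*\|\est)\le C_3\Big(\varepsilon_n\log\min\{\varepsilon_n^{-1},n\}+\frac{(\log n)^{d+2}}{n}\Big).
\]
\end{enumerate}
\end{theorem}

In \cite{GGMT} the failure probability carries a further constant $C_2$, which here equals $1$. The complete proof consists of Section~\ref{sec:stab} and the two short arguments in Appendix~\ref{app:lemmas}. It uses the compactness of $\Theta$ only to bound $K$.

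\medskip\noindent\textbf{Comparison with the earlier proof.}
Part (i) is derived in \cite{GGMT} from \cite[Theorem 4.1]{SG}, an entropy bound in the supremum norm over a bounded set. That bound is proved by partitioning the space of centres, matching moments on the pieces through Carath\'eodory's theorem, estimating Taylor remainders, and discretizing the resulting atoms and weights. The observations outside the bounded set then need a probability estimate of their own. Lemma~\ref{lm:round} replaces all of this.

For part (ii), the proof in \cite{GGMT} shows that the fitted mixing measure charges a fixed compact set, deduces a moment bound for $f_*/\est$, and invokes \cite[Theorem 5]{WS}. Here the pointwise bound of Lemma~\ref{lm:lower} lets us integrate directly.

\medskip\noindent\textbf{Origins of the ingredients.}
Applying Markov's inequality to the square root of the likelihood ratio is classical \cite{WS,Zhang}, and we share this step with \cite{GGMT}. Splitting the KL integral according to the size of the likelihood ratio is also as in \cite{WS}. Up to a constant, the $u_\alpha$ form the standard orthonormal basis of the Gaussian reproducing kernel Hilbert space \cite{SHS}, which K\"uhn \cite{Kuhn} used to estimate covering numbers on a cube. Coverings in moment space, for compactly supported mixing measures, appear in \cite{DWYZ,YZhang}. Inequality \eqref{eq:harnack} is a Gaussian case of Wang's Harnack inequality \cite{Wang}. The simplification comes from measuring the rounding error against the weight $w$, which makes it unnecessary to localize either $x$ or $\theta$.

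\medskip\noindent\textbf{A sharper KL bound.}
The extra logarithm in part (ii) can be removed. The following result is not needed for Theorem~\ref{thm:main}, and is proved in Appendix~\ref{app:sharp}.

\begin{proposition}\label{prop:sharp}
In the setting of Theorem~\ref{thm:main}, there is $C=C(\Theta,d)$ such that $\KL(f_*\|f)\le C\,\He^2(f_*,f)$ for every $f\in\M$ with $\He^2(f_*,f)\le1$. Consequently, on the event of that theorem, $\gamma_n\le1$ implies
\[
\KL(f_*\|\est)\le C\Big(\varepsilon_n+C_1\frac{(\log n)^{d+1}}{n}\Big).
\]
\end{proposition}

When \emph{both} mixing measures lie in a fixed ball, this comparison is due to Jia, Polyanskiy and Wu \cite{JPW}, and Lee and Ma \cite{LM} made its constant dimension-free. We borrow from \cite{JPW} the idea of integrating along rays. A convexity argument takes the place of the support condition on $\mu_f$.

\subsubsection{The complexity of logarithmic GMM densities}

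For $0<\tau\le1$, let $\M(\Theta;\tau)=\{f\in\M:\mu_f(\Theta)\ge\tau\}$. For a class $\mathcal F$ of functions, let $N_{[]}(\varepsilon,\mathcal F)$ be the least number of brackets $\{g:l\le g\le u\}$ with $\|u-l\|_{L^2(f_*)}\le\varepsilon$ that cover $\mathcal F$. Rounding also gives the next result, whose original proof occupies \cite[Appendix E]{GGMT}, and with it the second KL rate of that paper.

\begin{theorem}[{\cite[Theorem 2.5]{GGMT}}]\label{thm:bracket}
In the setting of Theorem~\ref{thm:main}, there are $C,\varepsilon_0>0$, depending only on $\Theta,d,\tau$, such that
\[
\log N_{[]}\big(\varepsilon,\{\log f:f\in\M(\Theta;\tau)\}\big)\le C|\log\varepsilon|^{d+1},
\qquad 0<\varepsilon\le\varepsilon_0 .
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem 2.4]{GGMT}}]\label{cor:restricted}
In the same setting, let $\est\in\M(\Theta;\tau)$ be an estimator with $L_n(\est)\ge L_n(f_*)-\varepsilon_n$. For some $C_0=C_0(\Theta,d,\tau)$,
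\[
\E\,\KL(f_*\|\est)\le\varepsilon_n+\frac{C_0}{\sqrt n},
\qquad
\mathbb P\Big(\KL(f_*\|\est)>\varepsilon_n+\frac{\log n}{\sqrt n}\Big)\le\frac{C_0}{\log n}.
\]
\end{corollary}

\section{Main proofs}

Throughout, $R=\sup_{\theta\in\Theta}\|\theta\|$, so that \eqref{eq:K} holds.

\subsection{Stability in NPMLE: Proof of Theorem \ref{thm:main}}\label{sec:stab}

The statement is vacuous for $n=1$, so let $n\ge2$. The constants below increase with $K$, which may therefore be replaced in them by its upper bound from \eqref{eq:K}.

\subsubsection{Proof of Theorem \ref{thm:main} (i)}

The outcome of the rounding is the following lemma, proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lm:round}
There is $A=A(d)$ such that, for every $0<\eta\le\frac12$, the class $\M$ can be partitioned into $N$ cells, with $\log N\le A|\log\eta|^{d+1}$, so that any $f,g$ in the same cell satisfy
\[
\big|\sqrt{f(x)}-\sqrt{g(x)}\big|\le\eta\,w(x)\qquad\text{for all }x\in\R^d .
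\]
\end{lemma}

Take $\eta=1/n$, pick a density $g_j$ in the $j$th cell, and put
\[
h_j=\sqrt{g_j}+\frac wn,\qquad
b_j=\int h_j\sqrt{f_*},\qquad
Z_j=\prod_{i=1}^n\frac{h_j(X_i)}{\sqrt{f_*(X_i)}} .
\]
By independence, $\E Z_j=b_j^n$. For $t>0$, Markov's inequality and a union bound show that, with probability at least $1-e^{-t}$, we have $Z_j\le Ne^tb_j^n$ for all $j$. We work on this event.

Let $f\in\M$, and let $j$ be the index of its cell. Then $\sqrt f\le h_j\le\sqrt f+2w/n$. The upper bound gives $\log b_j\le b_j-1\le-\frac12\He^2(f_*,f)+2K/n$. The lower bound then gives
\[
\frac n2\big(L_n(f)-L_n(f_*)\big)\le\log Z_j\le\log N+t+2K-\frac n2\He^2(f_*,f).
\]
Thus, simultaneously for all $f\in\M$,
\[
\He^2(f_*,f)\le L_n(f_*)-L_n(f)+\frac2n\Big(A(\log n)^{d+1}+t+2K\Big).
\]
Since $\hat L_n\ge L_n(f_*)$, condition \eqref{eq:approx} implies $L_n(f_*)-L_n(\est)\le\varepsilon_n$. Taking $t=(\log n)^{d+1}$ proves (i), with $C_1=2A+2+4K/(\log2)^{d+1}$. \qed

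\subsubsection{Proof of Theorem \ref{thm:main} (ii)}

This part is deterministic. It uses the following bound, proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lm:lower}
If $f\in\M$ and $\He^2(f_*,f)\le1$, then $f\ge(2Kw)^{-10}$ on $\R^d$.
\end{lemma}

Let $f\in\M$ satisfy $\He^2:=\He^2(f_*,f)\le\gamma$, where $0<\gamma\le1$. Put $s=\sqrt{f/f_*}$ and $S=\{s<1/2\}$, and note that
\[
2\int(1-s)f_*=\int(1-s)^2f_*=\He^2 .
\]
Outside $S$ we have
\[
\log\frac{f_*}{f}=2\log\frac1s\le2\Big(\frac1s-1\Big)=2(1-s)+\frac{2(1-s)^2}{s}\le2(1-s)+4(1-s)^2 .
\]
On $S$ the last expression is positive, and $4(1-s)^2\ge1$. Integrating against $f_*$ gives
\begin{equation}\label{eq:split}
\KL(f_*\|f)\le5\He^2+\int_Sf_*\log\frac{f_*}{f},
\qquad
\int_Sf_*\le4\He^2 .
\end{equation}
By $f_*\le1$, Lemma~\ref{lm:lower} and $\log z\le z$,
\[
\log\frac{f_*}{f}\le10\log(2Kw)\le10\log\frac1\gamma+20K\gamma\,w .
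\]
We insert this in \eqref{eq:split} and use $\int wf_*\le K$ to get
\[
\KL(f_*\|f)\le\gamma\Big(5+20K^2+40\log\frac1\gamma\Big).
\]
On the event of part (i) we may take $f=\est$ and $\gamma=\gamma_n$. The hypothesis of (ii) gives $\gamma_n\le e^{-1}$, and the choice of $C_1$ gives $\gamma_n\ge\max\{\varepsilon_n,1/n\}$. Hence $1\le\log(1/\gamma_n)\le\log\min\{\varepsilon_n^{-1},n\}$, and (ii) follows with $C_3=(45+20K^2)C_1$. \qed

\subsection{Logarithmic GMM densities: Proof of Theorem \ref{thm:bracket}}

Since $\|x-\theta\|^2/2\le\|x\|^2+R^2$ for $\theta\in\Theta$, every $f\in\M(\Theta;\tau)$ satisfies
\begin{equation}\label{eq:env}
c\,w^{-8}\le f\le1,\qquad c=\tau(2\pi)^{-d/2}e^{-R^2}.
\end{equation}
Let $f,g\in\M(\Theta;\tau)$ lie in the same cell of Lemma~\ref{lm:round}. Using $\log(1+z)\le5\log(1+z^{1/5})\le5z^{1/5}$ for $z\ge0$, we find
\[
|\log f-\log g|=2\log\Big(1+\frac{|\sqrt f-\sqrt g|}{\min\{\sqrt f,\sqrt g\}}\Big)
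\le2\log\Big(1+\frac{\eta w^5}{\sqrt c}\Big)\le10c^{-1/10}\eta^{1/5}w .
\]
So one bracket, with endpoints $\log g\pm10c^{-1/10}\eta^{1/5}w$, suffices for each cell that meets $\M(\Theta;\tau)$. By the first inequality in \eqref{eq:K}, $\|w\|_{L^2(f_*)}$ is bounded in terms of $R$ and $d$. With $\eta=\varepsilon^6$ and $\varepsilon$ small enough, the brackets have width at most $\varepsilon$, and $\log N\le6^{d+1}A|\log\varepsilon|^{d+1}$. \qed

\subsection{The restricted NPMLE: Proof of Corollary \ref{cor:restricted}}

This deduction is the one in \cite{GGMT}. Let $\mathcal G=\{\log(f/f_*):f\in\M(\Theta;\tau)\}$ and
\[
\Delta=\sup_{g\in\mathcal G}\Big|\frac1n\sum_{i=1}^ng(X_i)-\int gf_*\Big| .
\]
Then $\KL(f_*\|\est)\le\varepsilon_n+\Delta$. The bracketing maximal inequality \cite[Corollary 19.35]{vdV} states that, for any class $\mathcal G$ of measurable functions with $|g|\le G$ for all $g\in\mathcal G$,
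\[
\sqrt n\,\E\Delta\le C'\int_0^{\|G\|_{L^2(f_*)}}\sqrt{1+\log N_{[]}(\varepsilon,\mathcal G)}\,\de\varepsilon ,
\]
where $C'$ is universal. As \eqref{eq:env} also holds for $f_*$, we may take $G(x)=\|x\|^2+\log(1/c)$. Theorem~\ref{thm:bracket} and the monotonicity of $N_{[]}$ in $\varepsilon$ then give $\E\Delta\le C_0/\sqrt n$. This proves the first claim, and Markov's inequality for $\Delta$ proves the second. \qed

\appendix

\section{Proofs of the two lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lm:round}}\label{app:round}

We use multi-indices $\alpha\in\mathbb Z_{\ge0}^d$. Since $e^{\langle x,\theta\rangle}=\sum_\alpha x^\alpha\theta^\alpha/\alpha!$, we have $f=\sum_\alpha a_\alpha(f)u_\alpha$, where
\[
a_\alpha(f)=\int\frac{\theta^\alpha}{\sqrt{\alpha!}}\,e^{-\|\theta\|^2/2}\mu_f(\de\theta),
\qquad
u_\alpha(x)=\frac{x^\alpha}{\sqrt{\alpha!}}\,\varphi(x).
\]
The quantity $y^{2\alpha}/\alpha!$ is one term of the series for $e^{\|y\|^2}$, so $|y^\alpha|/\sqrt{\alpha!}\le e^{\|y\|^2/2}$. Taking $y=\theta$ and $y=\sqrt{3/2}\,x$ gives
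\[
|a_\alpha(f)|\le1,\qquad |u_\alpha|\le\rho^{2|\alpha|}w^2,\qquad\text{where }\rho=(2/3)^{1/4}.
\]
The same two bounds justify the termwise integration above.

Let $m=2(1-\rho)^{-d}\eta^{-2}$. Label $f$ by the array $\big(m\rho^{|\alpha|}a_\alpha(f)\big)_\alpha$, with each entry rounded toward zero to an integer. The cells are the sets of densities with a common label. If $f$ and $g$ share a cell, then $m\rho^{|\alpha|}|a_\alpha(f)-a_\alpha(g)|\le2$ for every $\alpha$, so
\[
\big(\sqrt f-\sqrt g\big)^2\le|f-g|\le\frac{2w^2}{m}\sum_\alpha\rho^{|\alpha|}=\eta^2w^2 .
\]
An entry of a label is zero whenever $|\alpha|>k:=\log m/\log(1/\rho)$. There are at most $(k+1)^d$ other entries, and each takes at most $2m+1$ values. Since $\eta\le\frac12$, it follows that $\log N\le(k+1)^d\log(2m+1)\le A(d)|\log\eta|^{d+1}$. \qed

\subsection{Proof of Lemma \ref{lm:lower}}\label{app:lower}

Write $x-\theta=(y-\theta)+x-y$. Convexity of $\|\cdot\|^2$, with weights $\frac15,\frac25,\frac25$, gives
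\[
\|x-\theta\|^2\le5\|y-\theta\|^2+\tfrac52\|x\|^2+\tfrac52\|y\|^2 .
\]
As $(2\pi)^{-d/2}\le1$, this implies $\varphi(y-\theta)\le\varphi(x-\theta)^{1/5}w(x)^2w(y)^2$. Integrating against $\mu_f$ and applying Jensen's inequality, we get
\begin{equation}\label{eq:harnack}
f(y)\le f(x)^{1/5}w(x)^2w(y)^2\qquad\text{for all }x,y\in\R^d .
\end{equation}
Therefore, for every $x$,
\[
\frac12\le1-\frac12\He^2(f_*,f)=\int\sqrt{f(y)f_*(y)}\,\de y\le K\,w(x)f(x)^{1/10},
\]
which is the claim. \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

Put $\ell=\log(f_*/f)$, $r_0=R+d\ge1$ and $D=10\log(2K)+\frac54r_0^2$. By Lemma~\ref{lm:lower},
\begin{equation}\label{eq:ball}
\ell(x)\le-\log f(x)\le D\qquad\text{for }\|x\|\le r_0 .
\end{equation}
The set $S$ in \eqref{eq:split} equals $\{\ell>\log4\}$, so it contains $\{\ell>D\}$.

Fix a unit vector $\omega$. For $g\in\M$, the function
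\[
\psi_g(r)=\log\frac{g(r\omega)}{\varphi(r\omega)}=\log\int e^{r\langle\omega,\theta\rangle-\|\theta\|^2/2}\mu_g(\de\theta)
\]
is smooth, is convex by H\"older's inequality, and satisfies $\psi_g(0)\le0$. The support condition gives $|\psi_{f_*}'|\le R$. For $r\ge1$, convexity and \eqref{eq:ball} give
\[
\psi_f'(r)\ge\psi_f(1)-\psi_f(0)\ge\log f(\omega)\ge-D .
\]
Since $\ell(r\omega)=\psi_{f_*}(r)-\psi_f(r)$, the locally Lipschitz function $v(r)=(\ell(r\omega)-D)_+$ vanishes on $[0,r_0]$ and satisfies $v'\le(R+D)\mathbf 1\{v>0\}$ almost everywhere.

Next let $p(r)=r^{d-1}f_*(r\omega)$. For $r\ge r_0$,
\[
\frac{p'(r)}{p(r)}=\frac{d-1}{r}-r+\psi_{f_*}'(r)\le d-1-r_0+R=-1 .
\]
Hence $(vp)'\le(R+D)\mathbf 1\{v>0\}\,p-vp$ almost everywhere on $(0,\infty)$. The integral of the left side over $[0,T]$ is $v(T)p(T)\ge0$. Letting $T\to\infty$, we obtain
\[
\int_0^\infty vp\,\de r\le(R+D)\int_0^\infty\mathbf 1\{v>0\}\,p\,\de r .
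\]
Integration over $\omega$ turns this into $\int(\ell-D)_+f_*\le(R+D)\int_Sf_*$. Thus $\int_S\ell f_*\le(R+2D)\int_Sf_*$, and \eqref{eq:split} yields
\[
\KL(f_*\|f)\le(5+4R+8D)\,\He^2(f_*,f).
\]
By \eqref{eq:K}, the constant is bounded in terms of $R$ and $d$. The assertion about $\est$ now follows from Theorem~\ref{thm:main} (i). \qed

\end{document}
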